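\documentclass[reqno,a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{enumerate,amsfonts,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\title{A Pointwise Scalar Curvature Estimate at the Singular Points of the Ricci Flow and its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\rr}{\overline r}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sc}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}

\begin{document}
\maketitle

\begin{abstract}
Buzano and Di Matteo showed that the Riemann scale $r_{\Rm}(p,t)$ at a singular point $p$ of a Ricci flow is less than $\sqrt{T-t}$, so that every singular point is of Type~I or Type~II. We prove that it is also at most $C\int_t^T(\Sc(p,s)+4n/T)^{1/2}ds$, a bound which involves only the scalar curvature at $p$ itself. Moreover, the geometric mean of $\Sc+4n/T$ and $r_{\Rm}^{-2}$ at $p$ blows up at least at the Type~I rate, with a dimensional constant. It follows that their non-oscillation conjecture holds wherever the scalar curvature stays below the Type~I rate. We also prove that conjecture for closed three-manifolds, and we disprove their conjecture that the Type~II singular set is closed. For flows with bounded scalar curvature, we remove the restriction to well-behaved points from their codimension eight estimate and the restriction $n<8$ from their non-existence theorem.
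\end{abstract}

\section{Introduction}
\subsection{The Scalar Curvature at a Singular Point}

Throughout this article, $(M^n,g(t))$ is a complete connected Ricci flow on $[0,T)$, $T<\infty$, whose curvature is bounded on $M\times[0,t]$ for each $t<T$. A point is \emph{singular} if the curvature is unbounded on $U\times[0,T)$ for each of its neighbourhoods $U$. The singular points form the set $\Sigma$. To measure how fast the curvature grows near such a point, Buzano and Di Matteo \cite{BDM} use the \emph{Riemann scale}
\begin{equation*}
r_{\Rm}(p,t):=\sup\big\{r>0 \mid \abs{\Rm}<r^{-2}\text{ on }B_{g(t)}(p,r)\times\big((t-r^2,t+r^2)\cap[0,T)\big)\big\}.
\end{equation*}
A point belongs to the \emph{Type~I singular set} $\Sigma_I$ if $\limsup_{t\nearrow T}(T-t)r_{\Rm}^{-2}(p,t)$ is positive and finite, and to the \emph{Type~II singular set} $\Sigma_{II}$ if it is infinite. Their main theorem \cite[Theorem 1.2]{BDM} is the decomposition $\Sigma=\Sigma_I\cup\Sigma_{II}$, which extends a result of Enders, M\"uller and Topping \cite{EMT} for Type~I flows. Its quantitative form \cite[Corollary 2.4]{BDM} is
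\begin{equation}\label{eq.BDM}
r_{\Rm}(p,t)<\sqrt{T-t}\qquad\text{for all }p\in\Sigma\text{ and }t\in[0,T).
\end{equation}

This statement concerns the full curvature tensor near $p$. It is natural to ask what can be said about the scalar curvature at $p$. In the sequel \cite{BDM2}, the same authors prove that $\Sc(p,t)\geq c/(T-t)$ for $t$ near $T$ if $p\in\Sigma_I$. No such bound holds at a general singular point. Indeed, although bounded scalar curvature prevents singularities on closed four-manifolds \cite{OA4}, it does not do so in high dimensions \cite{OAhigh}. On the other hand, Wang \cite{Wang} showed for closed flows that the geometric mean of $\sup_M\abs{\Sc}$ and $\sup_M\abs{\Rm}$ blows up at least at the Type~I rate. His constant depends on the noncollapsing of the flow, and the result does not locate the blow-up.

Our main theorem holds at every singular point and uses the scalar curvature only along the worldline of that point. Recall that $\Sc\geq-\frac{n}{2t}$, so that
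\begin{equation*}
S:=\Sc+\frac{4n}{T}
\end{equation*}
is positive on $M\times[T/4,T)$.

\begin{theorem}[Scalar Curvature at Singular Points]\label{thm.main}
There exists $\eta=\eta(n)>0$ such that the following holds for every $p\in\Sigma$.
\begin{enumerate}[i)]
\item There is a constant $C<\infty$ such that
\begin{equation}\label{eq.main}
r_{\Rm}(p,t)\leq C\int_t^T\sqrt{S(p,s)}\,ds\qquad\text{for all }t\in[T/2,T).
\end{equation}
If $\inj(M,g(0))>0$, then $C$ depends only on $n$ and on a lower bound for Perelman's entropy $\boldsymbol\nu[g(0),T]$.
\item We have
\begin{equation}\label{eq.mainlog}
\liminf_{t\nearrow T}\frac{1}{\abs{\log(T-t)}}\int_{T/2}^t\frac{\sqrt{S(p,s)}}{r_{\Rm}(p,s)}\,ds\geq\eta,
\end{equation}
and in particular
\begin{equation}\label{eq.maingap}
\limsup_{t\nearrow T}\,(T-t)\sqrt{S(p,t)\,r_{\Rm}^{-2}(p,t)}\geq\eta .
\end{equation}
\end{enumerate}
\end{theorem}

Since $S\leq C(n)r_{\Rm}^{-2}$ at a singular point, \eqref{eq.maingap} strengthens the Type~I lower bound expressed by $\Sigma=\Sigma_I\cup\Sigma_{II}$. It is also a pointwise version of Wang's theorem with a dimensional constant. The bound \eqref{eq.main} improves \eqref{eq.BDM} whenever $\Sc(p,\cdot)$ grows more slowly than $(T-t)^{-1}$. The power of $S$ is dictated by scaling, and the two sides of \eqref{eq.main} are comparable on the shrinking sphere.

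The theorem comes from a continuity property of the Riemann scale. By \cite[Theorem 2.2]{BDM}, $r_{\Rm}$ is Lipschitz in space and $\frac12$-H\"older in time. We show that, up to bounded factors on noncollapsed flows, it is Lipschitz for the space-time metric $G$ defined by
\begin{equation*}
G:=g(t)+S\,dt^2\quad\text{on }M\times[T/2,T).
\end{equation*}
We write $\rr:=\min\{r_{\Rm},\frac12\sqrt T\}$, and $\N_{x,t}(\tau)$ for the pointed Nash entropy.

\begin{theorem}[Lipschitz Continuity in Space-Time]\label{thm.scale}
There is a function $\rho\colon M\times[T/2,T)\to(0,\infty)$ with the following properties.
\begin{enumerate}[i)]
\item $\rho\leq\rr$ everywhere, and $\rho(x,t)\geq c(n,Y)\,\rr(x,t)$ whenever $\N_{x,t}(T/4)\geq-Y$.
\item $\rho$ is $\sqrt{3n/2}$-Lipschitz with respect to $G$.
\item For every $x$ and almost every $t$, we have $\abs{\partial_t\log\rho}\leq C(n)\sqrt S/\rr$ at $(x,t)$.
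\end{enumerate}
\end{theorem}

In particular, if $\boldsymbol\nu[g(0),T]\geq-Y$, then for all $x\in M$ and $s,t\in[T/2,T)$ we get
\begin{equation}\label{eq.pseudo}
\rr(x,t)\geq c(n,Y)\,\rr(x,s)-\sqrt{\tfrac{3n}{2}}\,\Big|\int_s^t\sqrt{S(x,t')}\,dt'\Big|.
\end{equation}
The usual forward and backward pseudolocality theorems \cite{Per,BZ,Bam3,LQSW} preserve a curvature scale $r$ for a time of order $r^2$. By \eqref{eq.pseudo}, it survives for a time of order $r$ along any worldline on which the scalar curvature is bounded.

\subsection{The Type~II Singular Set}

Two conjectures about $\Sigma_{II}$ are made in \cite{BDM}. The \emph{non-oscillation conjecture} \cite[Conjecture 2.6]{BDM} asserts that $(T-t)r_{\Rm}^{-2}(p,t)\to\infty$ at every $p\in\Sigma_{II}$, and not only along a sequence of times. Part i) of the next result confirms this wherever the scalar curvature is below the Type~I rate. Part ii) localises the main theorem of \cite{BDM2} in time, and gives that theorem when $p\in\Sigma_I$.

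\begin{corollary}[Scalar Curvature and the Type of a Singular Point]\label{cor.type}
Let $p\in\Sigma$.
\begin{enumerate}[i)]
\item If $(T-t)\Sc(p,t)\to0$, then $(T-t)r_{\Rm}^{-2}(p,t)\to\infty$. If $\Sc(p,t)\leq A(T-t)^{-\beta}$ for some $\beta\in[0,1)$, then $r_{\Rm}^{-2}(p,t)\geq c(T-t)^{\beta-2}$ for some $c>0$ and all $t\in[T/2,T)$.
\item Assume that $\inj(M,g(0))>0$ or that $\sqrt{S(p,\cdot)}$ is integrable near $T$; the latter holds if $p\in\Sigma_I$. For each $m\in(0,1)$ there are $\Lambda,c>0$ such that, for $t$ close to $T$,
\begin{equation*}
r_{\Rm}(p,s)\geq m\sqrt{T-s}\ \text{ for all }s\in[T-\Lambda(T-t),t]\quad\Longrightarrow\quad\Sc(p,t)\geq\frac{c}{T-t}.
\end{equation*}
\end{enumerate}
\end{corollary}

The second conjecture \cite[Conjecture 1.8]{BDM} is that their singular density $\Theta\geq0$ is lower semicontinuous, and hence that $\Sigma_{II}=\{\Theta=0\}$ is closed. For closed three-manifolds we settle both conjectures.

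\begin{theorem}[Type~II Points in Dimension Three]\label{thm.three}
Let $M$ be closed and $n=3$. Then $(T-t)\Sc(p,t)\to\infty$, and hence $(T-t)r_{\Rm}^{-2}(p,t)\to\infty$, at every $p\in\Sigma_{II}$. Moreover, $\Sigma_{II}$ is open in $M$ and $\Sigma_{II}\neq M$.
\end{theorem}

\begin{corollary}[The Type~II Singular Set Need Not Be Closed]\label{cor.notclosed}
In every dimension $n\geq3$ there is a Ricci flow on a closed manifold for which $\Sigma_{II}$ is not closed and $\Theta$ is not lower semicontinuous.
\end{corollary}

We do not prove the non-oscillation conjecture in full. For closed flows it remains open in dimensions $n\geq4$ at points with $\limsup_{t\nearrow T}(T-t)\Sc(p,t)>0$.

\subsection{Consequences for Flows with Bounded Scalar Curvature}

Let $r_{\Ric}$ be the Ricci scale of \cite{BDM}, defined like $r_{\Rm}$ but with the condition $\abs{\Ric}<a_0r^{-2}$, where $a_0=\sqrt n(n-1)$. Let $\widetilde r_{\Ric}\geq r_{\Ric}$ be its analogue on a single time slice. A space-time point is \emph{$\delta$-well behaved} if $\abs{\Ric}>\delta a_0r_{\Ric}^{-2}$ there. The set $G_\delta$ consists of the points of $M$ that are $\delta$-well behaved from some fixed time on. A \emph{$\delta$-well-behaved blow-up sequence} is a sequence $(p_i,t_i)$ with $t_i\nearrow T$ and $r_{\Ric}(p_i,t_i)\to0$ such that, for large $i$, the ball $B_{g(t_i)}(p_i,\sqrt\delta\,\widetilde r_{\Ric}(p_i,t_i))$ consists of $\delta$-well behaved points at time $t_i$.

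For closed flows with bounded scalar curvature, \cite[Theorem 1.11]{BDM} excludes such sequences if $n<8$, and \cite[Theorem 1.13]{BDM} gives a codimension eight volume estimate for $\Sigma\cap G_\delta$. Both restrictions can be removed.

\begin{theorem}[Bounded Scalar Curvature]\label{thm.bounded}
Let $M$ be closed, of any dimension, and assume that $\abs{\Sc}\leq R_0$ on $M\times[0,T)$.
\begin{enumerate}[i)]
\item $r_{\Rm}(p,t)\leq C(T-t)$ for all $p\in\Sigma$ and $t\in[T/2,T)$.
\item Let $U_t\supseteq\Sigma$ be the $(T-t)$-neighbourhood, with respect to $g(t)$, of the set
\begin{equation*}
\{x\in M\mid r_{\Rm}(x,s)\leq T-t\text{ for some }s\in[t,T)\}.
\end{equation*}
For each $d\in(0,8)$, all $x\in M$ and all $t$ close to $T$, we have
\begin{equation*}
\mu_{g(t)}\big(U_t\cap B_{g(t)}(x,\tfrac12)\big)\leq E\,(\sqrt{T-t})^d .
\end{equation*}
\item There is no $\delta$-well-behaved blow-up sequence for any $\delta\in(0,1)$. If $M=G_\delta$ for some $\delta$, the flow extends smoothly past $T$.
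\end{enumerate}
The constants depend only on $n$, $T$, $R_0$, $g(0)$ and, in ii), on $d$.
\end{theorem}

The volume forms of such a flow are uniformly equivalent, so a decay estimate for a fixed set such as $\Sigma$ says only that it is a null set. This is why we state ii) for the larger sets $U_t$. We do not obtain the endpoint $d=8$.

Let us describe the method and its origins. We differentiate $\N_{x,t}(\tau)$ in $t$ with $\tau$ fixed. The main term pairs $\Ric$ with the Hessian of a solution of the heat equation. The equation $(\partial_t-\Delta)\Sc=2\abs{\Ric}^2$ bounds the first factor by the scalar curvature at the single point $(x,t)$, and Bochner's formula bounds the second by the Fisher information. This mechanism is not new. It underlies the Laplacian estimate of Bamler and Zhang \cite[Lemma 3.1]{BZ} and the commutator estimate of Li, Qu, Song and Wu \cite[Lemma 2.1]{LQSW}, both for bounded scalar curvature. The closest work is that of He and Yan \cite[Proposition 2.8]{HY}, who bound $\partial_t\N_{x,t}(\tau)$ by an integral of the Ricci curvature in order to prove backward pseudolocality. They also note that along the Ricci flow this integral is controlled by the scalar curvature. Our Proposition \ref{prop.lip} is an explicit space-time version of such a bound.

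We add two ingredients. The first is the scale $\rho$, which allows the bound to be integrated through arbitrarily many scales, up to the singular time. The second is a stronger bound for $\sqrt\tau$ below the Riemann scale (Proposition \ref{prop.local}), which removes the noncollapsing constant from \eqref{eq.maingap}. Theorem \ref{thm.three} is proved independently, from the work of Perelman \cite{Per} and Brendle \cite{Bre}.

Section \ref{sec.entropy} contains the entropy estimates. In Section \ref{sec.scale} we prove Theorems \ref{thm.scale} and \ref{thm.main} and Corollary \ref{cor.type}. Section \ref{sec.three} treats dimension three, and Section \ref{sec.bounded} treats bounded scalar curvature.

\section{Time Translation of the Nash Entropy}\label{sec.entropy}

Set $\sigma:=2n/T$, so that $\Sc\geq-\sigma$ and $S=\Sc+2\sigma\geq\sigma$ on $M\times[T/4,T)$. In this section we always take
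\begin{equation*}
t\in[T/2,T),\qquad\tau\in(0,T/4],\qquad s:=t-\tau\geq T/4 .
\end{equation*}
In particular $\sigma\tau\leq n/2$. Constants denoted by $C$ depend only on $n$.

Let $\Box=\partial_t-\Delta$, and let $K$ be its heat kernel. For a base point $(x,t)$ write
\begin{equation*}
d\nu_s=d\nu_{x,t;s}=K(x,t;\cdot,s)\,d\mu_{g(s)}=(4\pi\tau)^{-n/2}e^{-f}d\mu_{g(s)},\qquad\N_{x,t}(\tau)=\int_Mf\,d\nu_s-\frac n2 .
\end{equation*}
The $\nu_s$ are probability measures, and $\norm{\cdot}$ denotes the norm of $L^2(\nu_s)$. If $u$ and its derivatives are bounded, then
\begin{equation}\label{eq.duhamel}
u(x,t)-\int_Mu\,d\nu_s=\int_s^t\int_M\Box u\,d\nu_{t'}\,dt'.
\end{equation}

We use the following known facts.
\begin{enumerate}[(N1)]
\item $\N_{x,t}(\tau)$ is continuous, non-positive and non-increasing in $\tau$, and it tends to $0$ as $\tau\searrow0$. It is bounded below by $\boldsymbol\nu[g(0),T]$, which is finite if $\inj(M,g(0))>0$. See \cite{HN} and \cite[Section 5]{Bam1}.
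\item $\int_M(\abs{\nabla f}^2+\Sc)\,d\nu_s\leq\frac{n}{2\tau}$ and $\norm{f-\N_{x,t}(\tau)-\frac n2}^2\leq n+2\sigma\tau\leq2n$. See \cite[Proposition 5.13]{Bam1}.
\item $\tau(2\Delta f-\abs{\nabla f}^2+\Sc)+f-n\leq0$, and $f$ is at most the reduced distance from $(x,t)$. See \cite[Section 9]{Per}.
\item There is $\e=\e(n)\in(0,1)$ such that $\N_{x,t}(\tau)\geq-\e$ implies $r_{\Rm}(x,t)\geq\e\sqrt\tau$. See \cite[Theorem 10.2]{Bam1}, which improves a theorem of \cite{HN}.
\item For every $Y$ there is $\delta=\delta(n,Y)\in(0,1)$ with the following property. If $r\leq\rr(x,t)$ and $\N_{x,t}(r^2)\geq-Y$, then $\N_{x,t}(\delta^2r^2)\geq-\e/2$. See \cite[Theorem 10.4]{Bam1}.
\end{enumerate}
These results were first stated for closed manifolds. For their extension to complete flows with bounded curvature on compact time intervals, see \cite{CTY,MZ} and the appendix of \cite{Bam4}.

Fix $\tau$ and a tangent vector $V=v+w\partial_t$ at $(x,t)$. For $\varphi\in C_c^\infty(M)$, let $E_V(\varphi)$ be the derivative in the direction $V$ of the function
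\begin{equation*}
(x,t)\longmapsto\int_M\varphi\,d\nu_{x,t;t-\tau}.
\end{equation*}
Note that both times move together. We also put $a:=\int_M\Sc\,d\nu_s$.

\begin{lemma}[Translation Formula]\label{lem.shift}
Let $\psi$ be the bounded solution of $\Box\psi=0$ with $\psi(\cdot,s)=\varphi$. Then
\begin{equation}\label{eq.shift}
E_V(\varphi)=\langle\nabla\psi(x,t),v\rangle+2w\int_s^t\int_M\langle\Ric,\nabla^2\psi\rangle\,d\nu_{t'}\,dt',
\end{equation}
and consequently
\begin{equation}\label{eq.shiftbound}
\abs{E_V(\varphi)}^2\leq\big(\abs v^2+w^2(\Sc(x,t)-a)\big)\,\norm{\nabla\varphi}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $s>0$, Shi's estimates bound all derivatives of the curvature on $M\times[s,t]$, and hence all derivatives of $\psi$. We have $\int\varphi\,d\nu_{x,t;s}=\psi(x,t)$ and $\partial_s\int\varphi\,d\nu_{x,t;s}=-\int\Delta\varphi\,d\nu_s$. Therefore
\begin{equation*}
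E_V(\varphi)=\langle\nabla\psi(x,t),v\rangle+w\Big(\Delta\psi(x,t)-\int_M\Delta\varphi\,d\nu_s\Big).
\end{equation*}
Along the Ricci flow,
\begin{equation*}
\Box\Delta\psi=2\langle\Ric,\nabla^2\psi\rangle,\qquad\Box\Sc=2\abs{\Ric}^2,\qquad\Box\abs{\nabla\psi}^2=-2\abs{\nabla^2\psi}^2 .
\end{equation*}
By \eqref{eq.duhamel}, the first identity gives \eqref{eq.shift}, and the other two give
\begin{align}
2\int_s^t\int_M\abs{\Ric}^2d\nu_{t'}\,dt'&=\Sc(x,t)-a,\label{eq.ricenergy}\\
2\int_s^t\int_M\abs{\nabla^2\psi}^2d\nu_{t'}\,dt'&=\norm{\nabla\varphi}^2-\abs{\nabla\psi}^2(x,t).\label{eq.hessenergy}
\end{align}
Thus
\begin{equation*}
\abs{E_V(\varphi)}\leq\abs v\,\abs{\nabla\psi}(x,t)+\abs w\big(\Sc(x,t)-a\big)^{1/2}\big(\norm{\nabla\varphi}^2-\abs{\nabla\psi}^2(x,t)\big)^{1/2},
\end{equation*}
and the Cauchy--Schwarz inequality in $\mathbb R^2$ yields \eqref{eq.shiftbound}.
\end{proof}

We now pass from test functions to the entropy. Working on a compact time interval, choose $\eta_k\in C_c^\infty(M)$ with $0\leq\eta_k\leq1$, $\eta_k\to1$ and $\abs{\nabla\eta_k}\leq1/k$. If $M$ is closed, take $\eta_k\equiv1$. The smooth functions
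\begin{equation*}
H_k(x,t):=\int_M\eta_kf\,d\nu_{x,t;t-\tau}
\end{equation*}
converge pointwise to $\N_{x,t}(\tau)+\frac n2$. Denote differentiation along $V$, at fixed $\tau$, by a dot. Then $\dot K=-\dot fK$ and $E_V(\varphi)=\int\varphi(\dot K-w\Sc K)\,d\mu_{g(s)}$. Hence
\begin{equation}\label{eq.Hk}
\dot H_k=E_V(\eta_kf)-\int_M\eta_k\dot K\,d\mu_{g(s)}=E_V(\varphi_k)-w\int_M\eta_k\Sc\,d\nu_s,\qquad\varphi_k:=\eta_k(f-1),
\end{equation}
where $f$ is frozen as a function on $M$ inside $E_V$. By (N1) and (N2),
\begin{equation}\label{eq.cutofferror}
\norm{\nabla\varphi_k-\eta_k\nabla f}\leq\tfrac1k\norm{f-1}\to0
\end{equation}
locally uniformly in $(x,t)$. Together with \eqref{eq.shiftbound}, this shows that the $dH_k$ are locally bounded, uniformly in $k$. So $\N_{\cdot,\cdot}(\tau)$ is locally Lipschitz. By Fatou's lemma, a continuous upper bound for $\limsup_k\abs{\dot H_k}$ along a smooth curve also bounds the derivative of $\N$ almost everywhere along that curve. The derivative estimates below are meant in this sense.

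\begin{proposition}[Space-Time Gradient Estimate]\label{prop.lip}
For fixed $\tau\in(0,T/4]$, the function $(x,t)\mapsto\N_{x,t}(\tau)$ is $\sqrt{3n/(2\tau)}$-Lipschitz on $(M\times[T/2,T),G)$.
\end{proposition}

\begin{proof}
By (N2) we have $\norm{\nabla f}^2\leq\frac n{2\tau}-a$. Combining \eqref{eq.shiftbound}, \eqref{eq.Hk} and \eqref{eq.cutofferror}, and applying Cauchy--Schwarz in $\mathbb R^2$, we find
\begin{align*}
\limsup_{k\to\infty}\abs{\dot H_k}&\leq\big(\abs v^2+w^2(\Sc(x,t)-a)\big)^{1/2}\Big(\frac n{2\tau}-a\Big)^{1/2}+\abs w\abs a\\
&\leq\big(\abs v^2+w^2(\Sc(x,t)-a+\abs a)\big)^{1/2}\Big(\frac n{2\tau}-a+\abs a\Big)^{1/2}.
\end{align*}
Since $a\geq-\sigma$, we have $\abs a-a\leq2\sigma\leq n/\tau$. The right hand side is therefore at most $\sqrt{3n/(2\tau)}\,\abs V_G$.
\end{proof}

If $\sqrt\tau$ is much smaller than the Riemann scale, the time derivative satisfies a better bound. Part i) below is a pointwise form of an estimate of Wang \cite{Wang}; see also \cite[Lemma 6.1]{BZ} and \cite[Section 7]{LQSW}.

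\begin{proposition}[Estimates below the Riemann Scale]\label{prop.local}
Let $x\in M$.
\begin{enumerate}[i)]
\item $\abs{\Ric}(x,t)\leq C\sqrt{S(x,t)}/\rr(x,t)$ for all $t\in[T/2,T)$.
\item On any time interval on which $\N_{x,t}(\tau)\geq-1$, we have $\abs{\partial_t\N_{x,t}(\tau)}\leq C\sqrt{S(x,t)}/\rr(x,t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(x,t)$ and rescale parabolically so that $\rr(x,t)=1$. Write $S$ for $S(x,t)$. Then $\sigma\leq n/2$, $S\leq C$ and $t-1\geq T/4$, and $\abs{\Rm}\leq1$ on $B_{g(t)}(x,1)\times[t-1,t]$. By \eqref{eq.ricenergy},
\begin{equation}\label{eq.energy1}
2\int_{t-1}^t\int_M\abs{\Ric}^2d\nu_{t'}\,dt'\leq S .
\end{equation}

\emph{Step 1: A cut-off function.} Shi's estimates bound all derivatives of the curvature on $B_{g(t)}(x,\frac78)\times[t-\frac12,t]$. At time $t$, average $d_{g(t)}(x,\exp_y\xi)$ over $\xi\in T_yM$ against a fixed radial mollifier of small radius. This standard smoothing gives a function $h(y)$ on $B_{g(t)}(x,\frac34)$ with $\abs{h-d_{g(t)}(x,\cdot)}\leq\frac1{16}$ and $\abs{\nabla h}+\abs{\nabla^2h}\leq C$. The derivative bounds are checked after pulling back by an exponential map, so they do not involve the injectivity radius.

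Composing $h$ with a fixed cut-off, we get a time-independent $\zeta\in C_c^\infty(B_{g(t)}(x,\frac34))$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $x$. As $\Ric$ and $\nabla\Ric$ are bounded on its support, $\abs{\nabla\zeta}+\abs{\nabla^2\zeta}\leq C$ at all times in $[t-\frac12,t]$. Put $\chi:=1-\zeta$.

Let $\omega\in\{\zeta,\chi\}$, and let $A$ be a tensor with $\Box\abs A^2\leq-2\abs{\nabla A}^2+C\abs A^2$ on the support of $\omega$. Then
\begin{equation}\label{eq.localbochner}
\Box(\omega^2\abs A^2)\leq-2\omega^2\abs{\nabla A}^2+8\omega\abs{\nabla\omega}\abs A\abs{\nabla A}+C\abs A^2\leq-\omega^2\abs{\nabla A}^2+C\abs A^2 .
\end{equation}

\emph{Step 2: The Ricci curvature near $x$.} Set $D(t'):=\int\zeta^2\abs{\Ric}^2d\nu_{t'}$. By \eqref{eq.localbochner} with $\omega=\zeta$ and $A=\Ric$, we have $D'\leq C\int\abs{\Ric}^2d\nu_{t'}$. By \eqref{eq.energy1}, $D\leq2S$ at some time in $[t-\frac12,t-\frac14]$. Integrating from that time and using \eqref{eq.energy1} again gives
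\begin{equation}\label{eq.D}
D(t')\leq CS\qquad\text{for all }t'\in[t-\tfrac14,t].
\end{equation}
Letting $t'\nearrow t$ proves i).

If $\tau\geq\frac14$, the bound in ii) follows from the proof of Proposition \ref{prop.lip}. We assume from now on that $\tau<\frac14$.

\emph{Step 3: The Hessian away from $x$.} Let $\varphi$ and $\psi$ be as in Lemma \ref{lem.shift}. The integral $\int\abs{\nabla\psi}^2d\nu_{t'}$ is non-increasing in $t'$. So \eqref{eq.localbochner} with $\omega=\chi$ and $A=\nabla\psi$ yields
\begin{equation}\label{eq.outer}
\int_s^t\int_M\chi^2\abs{\nabla^2\psi}^2d\nu_{t'}\,dt'\leq\norm{\chi\nabla\varphi}^2+C\tau\norm{\nabla\varphi}^2 .
\end{equation}
Insert $1=\zeta+\chi$ into the integral in \eqref{eq.shift} and apply Cauchy--Schwarz to each term. Estimate the first term by \eqref{eq.D} and \eqref{eq.hessenergy}, and the second by \eqref{eq.energy1} and \eqref{eq.outer}. We obtain
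\begin{equation}\label{eq.Elocal}
\abs{E_{\partial_t}(\varphi)}\leq C\sqrt S\,\big(\sqrt\tau\,\norm{\nabla\varphi}+\norm{\chi\nabla\varphi}\big).
\end{equation}

\emph{Step 4: The Fisher information away from $x$.} We claim that $\norm{\chi\nabla f}\leq C$. We have $\chi(x)=0$, $\Delta\chi^2\leq C$ and $\Delta\chi^4\leq C\chi^2$. Two applications of \eqref{eq.duhamel} give $\int\chi^2d\nu_{t'}\leq C(t-t')$ and then $\int\chi^4d\nu_s\leq C\tau^2$. By (N2) and the hypothesis $\N_{x,t}(\tau)\geq-1$, it follows that
\begin{equation*}
\int_M\chi^2\abs{n-f}\,d\nu_s\leq\Big(\frac n2+1\Big)\int_M\chi^2d\nu_s+\sqrt{2n}\,\Big(\int_M\chi^4d\nu_s\Big)^{1/2}\leq C\tau .
\end{equation*}
Let $\omega:=\chi\eta_k$. Integrating the differential inequality in (N3) against $\omega^2d\nu_s$, and integrating by parts, we get
\begin{equation*}
\int_M\omega^2(\abs{\nabla f}^2+\Sc)\,d\nu_s-4\int_M\omega\langle\nabla\omega,\nabla f\rangle\,d\nu_s\leq\frac1\tau\int_M\omega^2(n-f)\,d\nu_s\leq C .
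\end{equation*}
Thus $\frac12\norm{\omega\nabla f}^2\leq C+\sigma+8\sup\abs{\nabla\omega}^2$, and the claim follows as $k\to\infty$.

\emph{Step 5: Conclusion.} By (N2), $\tau\norm{\nabla f}^2\leq n$. Hence \eqref{eq.cutofferror}, \eqref{eq.Elocal} and Step 4 give $\limsup_k\abs{E_{\partial_t}(\varphi_k)}\leq C\sqrt S$. Moreover $-\sigma\leq a\leq\Sc(x,t)$, so $\abs a\leq S\leq C\sqrt S$. By \eqref{eq.Hk}, $\limsup_k\abs{\partial_tH_k}\leq C\sqrt S$. Scaling back proves ii).
\end{proof}

\section{The Entropy Scale and the Singular Set}\label{sec.scale}

With $\e$ as in (N4), we define the \emph{entropy scale} by
\begin{equation*}
\rho(x,t):=\sup_{0<\tau\leq T/4}u_\tau(x,t),\qquad u_\tau(x,t):=\sqrt\tau\,\big(\e+\N_{x,t}(\tau)\big)_+ .
\end{equation*}
It is positive by (N1). The factor $\sqrt\tau$ cancels the dependence on $\tau$ in Proposition \ref{prop.lip}.

\begin{proof}[Proof of Theorem \ref{thm.scale}]
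i) If $u_\tau(x,t)>0$, then (N1) and (N4) give
\begin{equation}\label{eq.utau}
u_\tau(x,t)\leq\e\sqrt\tau\leq\rr(x,t).
\end{equation}
Hence $\rho\leq\rr$. Conversely, (N5) shows that
\begin{equation}\label{eq.rholower}
r\leq\rr(x,t)\ \text{ and }\ \N_{x,t}(r^2)\geq-Y\quad\Longrightarrow\quad\rho(x,t)\geq u_{\delta^2r^2}(x,t)\geq\tfrac12\e\,\delta(n,Y)\,r .
\end{equation}
If $\N_{x,t}(T/4)\geq-Y$, the monotonicity in (N1) allows us to take $r=\rr(x,t)$.

ii) By Proposition \ref{prop.lip}, each $u_\tau$ is $\sqrt{3n/2}$-Lipschitz for $G$. So is their supremum.

iii) Suppose that $u_\tau(x,t)>0$. Then $\N_{x,t}(\e^2\tau)\geq\N_{x,t}(\tau)>-1$. By \eqref{eq.utau} we may apply \eqref{eq.rholower} with $r=\e\sqrt\tau$ and $Y=1$, and we get $\sqrt\tau\leq C(n)\rho(x,t)$. Proposition \ref{prop.local} ii) now shows that, for fixed $x$ and $\tau$,
\begin{equation*}
\abs{\partial_tu_\tau}\leq C(n)\,\rho\,\sqrt S/\rr
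\end{equation*}
almost everywhere on the open set of times where $u_\tau>0$. On its complement, $\partial_tu_\tau=0$ almost everywhere. Integrating in time and taking the supremum over $\tau$, we obtain
\begin{equation*}
\abs{\rho(x,t_1)-\rho(x,t_0)}\leq C(n)\int_{t_0}^{t_1}\rho\,\frac{\sqrt S}{\rr}\,dt\qquad\text{for }T/2\leq t_0\leq t_1<T,
\end{equation*}
which is the claim.
\end{proof}

Inequality \eqref{eq.pseudo} follows from i), ii) and (N1), because the $G$-length of a worldline is $\int\sqrt S\,dt$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $p\in\Sigma$. By \eqref{eq.BDM}, for $t\in[T/2,T)$ we have
\begin{equation}\label{eq.atsingular}
\rho(p,t)\leq r_{\Rm}(p,t)<\sqrt{T-t},\qquad r_{\Rm}(p,t)\leq\sqrt2\,\rr(p,t).
\end{equation}

i) If $I:=\int_{T/2}^T\sqrt{S(p,s)}\,ds$ is infinite, then so is the right hand side of \eqref{eq.main}, and there is nothing to prove. If $I<\infty$, Proposition \ref{prop.lip} gives
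\begin{equation}\label{eq.Y}
\N_{p,t}(T/4)\geq\N_{p,T/2}(T/4)-\sqrt{6n/T}\,I=:-Y\qquad\text{for all }t\in[T/2,T).
\end{equation}
If $\inj(M,g(0))>0$, we can instead take $Y=-\boldsymbol\nu[g(0),T]$, by (N1). In either case, Theorem \ref{thm.scale} i) and \eqref{eq.atsingular} give
\begin{equation}\label{eq.comparable}
\rho(p,t)\geq c_1\,r_{\Rm}(p,t),\qquad c_1=c_1(n,Y)>0 .
\end{equation}
Since $\rho(p,t')\to0$ as $t'\nearrow T$, Theorem \ref{thm.scale} ii) yields $\rho(p,t)\leq\sqrt{3n/2}\int_t^T\sqrt{S(p,s)}\,ds$. This proves \eqref{eq.main}.

ii) By Theorem \ref{thm.scale} iii) and \eqref{eq.atsingular},
\begin{equation*}
\log\rho(p,T/2)+\frac12\log\frac1{T-t}\leq\log\frac{\rho(p,T/2)}{\rho(p,t)}\leq\sqrt2\,C(n)\int_{T/2}^t\frac{\sqrt{S(p,s)}}{r_{\Rm}(p,s)}\,ds .
\end{equation*}
This gives \eqref{eq.mainlog} with $\eta=(2\sqrt2\,C(n))^{-1}$. If \eqref{eq.maingap} failed, the integrand would be at most $\eta'/(T-s)$ near $T$ for some $\eta'<\eta$, contradicting \eqref{eq.mainlog}.
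\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.type}]
i) Under the two hypotheses, the integral in \eqref{eq.main} is $o(\sqrt{T-t})$ and $O((T-t)^{1-\beta/2})$, respectively.

ii) At a Type~I point we have $S(p,t)\leq C/(T-t)$, so $\sqrt S$ is integrable. Under either assumption, the preceding proof gives a lower bound $\N_{p,\cdot}(T/4)\geq-Y$ as well as \eqref{eq.comparable}. Choose $\Lambda\geq4$ with $c_1m\sqrt\Lambda\geq3$. Let $t$ satisfy the hypothesis, and rescale so that $T-t=1$. The rescaled value of $\sigma$ tends to $0$ as $t\nearrow T$. Below, $c$ and $C$ are positive constants depending only on $n$, $m$ and $Y$.

We have $\rho(p,T-\Lambda)\geq3$ and $\rho(p,T-2)\leq\sqrt2$. By Theorem \ref{thm.scale} ii), $S(p,t')\geq c$ for some $t'\in[T-\Lambda,T-2]$. For $t$ close to $T$, this gives $\Sc(p,t')\geq c$. Since $r_{\Rm}(p,t')\geq m$, Shi's estimates show that $\Sc(\cdot,t')\geq c$ on a ball $B=B_{g(t')}(p,c)$ of radius at most $m/2$. The curvature and entropy bounds give $\mu_{g(t')}(B)\geq c$, by the noncollapsing estimate \cite[Theorem 6.1]{Bam1}.

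Join $(p,t)$ to $(y,t')$, for $y\in B$, by following the worldline of $p$ back to the time $t'+m^2/2$ and then following a minimising $g(t')$-geodesic. The curvature and the speed are bounded by $C$ along this curve, and $1\leq t-t'\leq\Lambda$. So the reduced distance of $(y,t')$ is at most $C$, and (N3) gives $K(p,t;\cdot,t')\geq c$ on $B$. Finally, $\Box\Sc\geq0$ yields
\begin{equation*}
\Sc(p,t)\geq\int_M\Sc\,d\nu_{p,t;t'}\geq c-\sigma\geq c/2
\end{equation*}
for $t$ close to $T$.
\end{proof}

\section{The Type~II Singular Set in Dimension Three}\label{sec.three}

The idea of this section is that the tip of the Bryant soliton attracts nearby worldlines. A worldline that comes close to a tip therefore stays close to it until time $T$, and so do its neighbours.

Let $M$ be closed and three-dimensional. Riemannian coverings preserve $r_{\Rm}$, so we may assume that $M$ is orientable. By Perelman \cite[Theorem 12.1]{Per}, if $\Sc(x_i,t_i)\to\infty$, then the flows rescaled by $\Sc(x_i,t_i)$ and based at $(x_i,t_i)$ subconverge smoothly to an ancient $\kappa$-solution. In particular $\abs{\nabla\Sc}\leq C\Sc^{3/2}$ and $\abs{\partial_t\Sc}\leq C\Sc^2$ wherever $\Sc$ is large. Together with Hamilton--Ivey pinching, this gives $r_{\Rm}^{-2}\leq C\max\{\Sc,1\}$ for a constant $C$ depending on the flow. Hence
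\begin{equation}\label{eq.3dchar}
p\in\Sigma\iff\Sc(p,t)\to\infty,\qquad p\in\Sigma_{II}\iff\limsup_{t\nearrow T}\,(T-t)\Sc(p,t)=\infty .
\end{equation}

A compact three-dimensional $\kappa$-solution has positive sectional curvature. If one occurs as a limit, then $M$ becomes round by Hamilton's theorem \cite{Ham}, and $\Sigma_{II}=\emptyset$. We may therefore assume that all limits are noncompact. By Brendle's theorem \cite{Bre}, each of them is a shrinking cylinder, a quotient of one, or the Bryant soliton.

Where $\Sc>0$, consider the scale invariant quantity
\begin{equation*}
\alpha:=-\partial_t(\Sc^{-1})=\Sc^{-2}\big(\Delta\Sc+2\abs{\Ric}^2\big).
\end{equation*}

\begin{lemma}[Attraction to the Tip]\label{lem.tip}
There is $\alpha_0\in(0,1)$ such that the subset $\{\alpha\leq\alpha_0\}$ of the Bryant soliton is compact and the following holds. For every $\theta\in(0,\alpha_0]$ there are $K_\theta,c_\theta>0$ such that, at every point of $M\times[0,T)$ with $\Sc\geq K_\theta$,
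\begin{equation*}
\alpha\geq-\theta,\qquad\text{and}\qquad\theta\leq\alpha\leq\alpha_0\ \Longrightarrow\ \partial_t\alpha\leq-c_\theta\Sc .
\end{equation*}
\end{lemma}

\begin{proof}
On the cylinder and its quotients, $\alpha\equiv1$. On the Bryant soliton we have $\Ric=\nabla^2h>0$, where the only critical point of $h$ is the tip, and the metric evolves by the diffeomorphisms generated by $-\nabla h$. Since $\nabla\Sc=-2\Ric(\nabla h)$, we find
\begin{equation*}
\alpha=2\Sc^{-2}\Ric(\nabla h,\nabla h),\qquad\partial_t\alpha=-\langle\nabla h,\nabla\alpha\rangle .
\end{equation*}
Thus $\alpha$ is positive away from the tip, and it tends to $1$ at infinity, where the soliton is asymptotically cylindrical. Both $\alpha$ and $h$ are radial with a nondegenerate minimum at the tip, so $\partial_t\alpha<0$ on a punctured neighbourhood of the tip.

Choose $\alpha_0$ so small that $\{\alpha\leq\alpha_0\}$ is a compact subset of this neighbourhood, with the tip included. Then $\Sc^{-1}\partial_t\alpha\leq-2c_\theta$ on the compact set $\{\theta\leq\alpha\leq\alpha_0\}$ for some $c_\theta>0$. The quantities $\alpha$ and $\Sc^{-1}\partial_t\alpha$ are scale invariant expressions in the curvature and its spatial derivatives. If no $K_\theta$ existed, a blow-up limit along a sequence of counterexamples would contradict these computations.
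\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.three}]
Put $K_*:=K_{\alpha_0}$. Call $(x,t)$ \emph{captured} if
\begin{equation*}
\Sc(x,t)>0,\qquad\Sc^{-1}(x,t)+\alpha_0(T-t)<K_*^{-1},\qquad\alpha(x,t)<\alpha_0 .
\end{equation*}
This is an open condition. It also persists forwards in time along worldlines. Indeed, as long as $\Sc\geq K_*$, Lemma \ref{lem.tip} shows that $\Sc^{-1}+\alpha_0(T-t)$ is non-increasing, and that $\alpha$ cannot reach $\alpha_0$ from below.

\emph{Step 1: Every $p\in\Sigma_{II}$ is eventually captured.} By \eqref{eq.3dchar}, $\Sc^{-1}(p,t)=\int_t^T\alpha(p,s)\,ds$ for $t$ near $T$, and this tends to $0$. If $\alpha(p,\cdot)\geq\alpha_0$ held at all late times, then $(T-t)\Sc(p,t)\leq\alpha_0^{-1}$, which is impossible. So $(p,t_0)$ is captured for some $t_0$. By openness, there is a connected open neighbourhood $W$ of $p$ such that all of $W\times\{t_0\}$ is captured.

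\emph{Step 2: If $W$ is connected, contains some $p\in\Sigma$, and $W\times\{t_0\}$ is captured, then $W\subseteq\Sigma$ and $W\neq M$.} Let $t_i\nearrow T$. A blow-up limit at $(p,t_i)$ has $\alpha\leq\alpha_0<1$ at its base point, so it is the Bryant soliton. Choose a geodesic ball about the tip which contains the compact set $\{\alpha\leq\alpha_0\}$ in its interior. For large $i$ in the subsequence, the image of this ball in $M$ contains $p$, and $\alpha(\cdot,t_i)>\alpha_0$ on its boundary. Since $\alpha(\cdot,t_i)<\alpha_0$ on the connected set $W$, the set $W$ lies inside this image. Hence $W\neq M$, and $\Sc(\cdot,t_i)\geq c\Sc(p,t_i)\to\infty$ on $W$. This gives $W\subseteq\Sigma$.

\emph{Step 3: If $q\in\Sigma$ is eventually captured, then $(T-t)\Sc(q,t)\to\infty$.} At late times we have $\Sc^{-1}(q,t)=\int_t^T\alpha\,ds\leq\alpha_0(T-t)$, so $\Sc(q,\cdot)$ is not integrable near $T$. Fix $\theta\in(0,\alpha_0)$. At late times $\Sc(q,\cdot)\geq K_\theta$, and then $\partial_t\alpha\leq-c_\theta\Sc$ whenever $\alpha\geq\theta$. So $\alpha(q,\cdot)$ drops below $\theta$ before time $T$ and stays below it. Therefore $\Sc^{-1}(q,t)\leq\theta(T-t)$ for $t$ near $T$, and $\theta$ was arbitrary.

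These steps show that every $p\in\Sigma_{II}$ has a neighbourhood on which $(T-t)\Sc\to\infty$ pointwise. This proves the first assertion and the openness of $\Sigma_{II}$. If $\Sigma_{II}=M$, then Step 1, compactness and persistence show that $M\times\{t_0\}$ is captured for some $t_0$. This contradicts Step 2 with $W=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.notclosed}]
Angenent, Isenberg and Knopf \cite{AIK} construct, for each integer $k\geq3$, rotationally symmetric flows on $S^3$ whose curvature blows up at a pole at the rate $(T-t)^{-2+2/k}$. This pole lies in $\Sigma_{II}$. By Theorem \ref{thm.three}, $\Sigma_{II}$ is a nonempty proper open subset of $S^3$, so it is not closed. For $n>3$, take the product with a flat torus. The Riemann scale of the product is that of the first factor, so its Type~II set is $\Sigma_{II}\times\mathbb T^{n-3}$. Finally, $\Sigma_{II}=\{\Theta\leq0\}$ by \cite[Theorem 1.7]{BDM}, and this set would be closed if $\Theta$ were lower semicontinuous.
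\end{proof}

\section{Flows with Bounded Scalar Curvature}\label{sec.bounded}

Let $M$ be closed and $\abs{\Sc}\leq R_0$. Constants may now depend on $n$, $T$, $R_0$ and $g(0)$. We need two known volume estimates, which hold for $t$ close to $T$, all $x\in M$ and all $r\in(0,1)$. The first is Perelman's noncollapsing bound
\begin{equation}\label{eq.noncollapse}
\mu_{g(t)}(B_{g(t)}(x,r))\geq\kappa r^n .
\end{equation}
The second is due to Bamler \cite[Proposition 6.4]{Bam2}, see also \cite[Theorem 5.1]{BDM}. For each $d'\in(0,4)$ there are $E',\lambda_0>0$ such that
\begin{equation}\label{eq.bamler}
\mu_{g(t)}\big(\{r_{\Rm}(\cdot,t)<\lambda r\}\cap B_{g(t)}(x,r)\big)\leq E'\lambda^{d'}r^n\qquad\text{for all }\lambda\in(0,\lambda_0).
\end{equation}
Bamler states this for the curvature scale of a time slice, which at small scales is comparable to $r_{\Rm}$ by \cite[Proposition 3.2]{Bam2}.

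\begin{proof}[Proof of Theorem \ref{thm.bounded}]
i) This is \eqref{eq.main}, since $S$ is bounded.

ii) The inclusion $\Sigma\subseteq U_t$ follows from \eqref{eq.BDM}. Suppose that $r_{\Rm}(y,s)\leq T-t$ for some $s\in[t,T)$. Applying \eqref{eq.pseudo} with the two times interchanged, we get
\begin{equation*}
\rr(y,t)\leq C\big(\rr(y,s)+(s-t)\big)\leq C(T-t).
\end{equation*}
For $t$ close to $T$, this means that $r_{\Rm}(y,t)\leq C(T-t)$. The function $r_{\Rm}(\cdot,t)$ is $1$-Lipschitz \cite[Theorem 2.2]{BDM}, so $r_{\Rm}(\cdot,t)<C'(T-t)$ on $U_t$. Now apply \eqref{eq.bamler} with $r=\frac12$, $\lambda=2C'(T-t)$ and $d'=d/2$.

iii) Suppose that $(p_i,t_i)$ is a $\delta$-well-behaved blow-up sequence. Put $r_i:=r_{\Ric}(p_i,t_i)\to0$ and $B_i:=B_{g(t_i)}(p_i,\sqrt\delta\,r_i)$. The Ricci scale is $1$-Lipschitz in space \cite[Theorem 4.4]{BDM}, so $r_{\Ric}(\cdot,t_i)\leq2r_i$ on $B_i$. For large $i$ the points of $B_i$ are $\delta$-well behaved, and therefore
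\begin{equation*}
\abs{\Ric}(\cdot,t_i)\geq\tfrac14\delta a_0r_i^{-2}\quad\text{on }B_i .
\end{equation*}
Proposition \ref{prop.local} i) then gives $r_{\Rm}(\cdot,t_i)<C_\delta r_i^2$ on all of $B_i$. Apply \eqref{eq.noncollapse} and \eqref{eq.bamler} with $r=\sqrt\delta\,r_i$, $\lambda=C_\delta r_i/\sqrt\delta$ and $d'=1$. We obtain $\kappa\leq E'C_\delta r_i/\sqrt\delta$, which is false for large $i$.

Finally, suppose that $M=G_\delta$ and that the flow does not extend past $T$. Since $M$ is closed, there is a point $p\in\Sigma$. By \cite[Theorem 1.9 and Corollary 4.8]{BDM}, $r_{\Ric}(p,t)<\sqrt{T-t}$. For any $t_i\nearrow T$, the sequence $(p,t_i)$ is then a $\delta$-well-behaved blow-up sequence, which we have just excluded.
\end{proof}

\end{document}
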